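\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Cns}{\mathcal{C}^{\rm ns}}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}

\title[Divisibility relations for symplectic curves]{A short proof of the divisibility relations for Oka and Alexander polynomials of symplectic curves}
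\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with slightly better bounds, of the divisibility relations of Awada and Golla for Oka and Alexander polynomials of symplectic curves in the complex projective plane. The proof uses neither handle decompositions nor surgery descriptions.
\end{abstract}

\maketitle

\section{Introduction}

Since Zariski and van Kampen~\cite{Zar,vK}, the complement of a plane complex curve has been studied by slicing it with a pencil of lines. The resulting group presentations are unwieldy, and Libgober~\cite{Lib} turned to a more tractable invariant, the \emph{Alexander polynomial}. He showed that it divides both the polynomial of the link at infinity and the product of the polynomials of the links of the singularities. Giving different weights to the components of the curve leads to the \emph{Oka polynomials}, which obey similar relations~\cite{Oka,CF}.

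Awada and Golla~\cite{AG} extended these relations to symplectic curves. In this note we reach their theorems by a shorter route.

\subsection{Main results}

By a \emph{symplectic curve} we mean a reduced closed curve in $\CP$, possibly singular or reducible, which is $J$-holomorphic for some $J$ compatible with the Fubini--Study form. Let $\sC^+=\sC\cup L$ be such a curve, where $L=\sC_0$ is a line and $\sC$ has irreducible components $\sC_1,\dots,\sC_\ell$, of degrees $d_1,\dots,d_\ell$. Let $p_1,\dots,p_s$ be the singular points of $\sC^+$, with links $K_1,\dots,K_s$, and let $K_\infty$ be the link at infinity. As in~\cite{AG}, the local polynomial $\hat\Delta_{K_i}$ is computed with the same weights as the global one; see Section~\ref{ss:poly}.

\begin{thm}\label{t:alex}
For the Alexander polynomial of $\sC$ relative to $L$ we have:
\begin{itemize}
\item[(i)] $\Delta_{\sC,L}\mid\Delta_{K_\infty}$;
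\item[(ii)] $\Delta_{\sC,L}\mid\hat\Delta_{K_1}\cdots\hat\Delta_{K_s}$.
\end{itemize}
\end{thm}

For $j=0,\dots,\ell$ put $\Cns_j=\sC_j\setminus\{p_1,\dots,p_s\}$ and $c_j=1-\chi(\Cns_j)$. Any two components of $\sC^+$ meet, so $\Cns_j$ is a connected non-compact surface and $c_j\ge0$.

\begin{thm}\label{t:oka}
Let $\phi\co\pi_1(\CP\setminus\sC^+)\to\Z$ be onto, with value $a_j\neq0$ on the meridians of $\sC_j$ for $j=0,\dots,\ell$; thus $a_0=-\sum_{j\ge1}d_ja_j$. Then:
\begin{itemize}\itemsep 3pt
\item[(i)] $\Delta^\phi_{\sC,L}\mid\Delta^\phi_{K_\infty}$;
\item[(ii)] $\Delta^\phi_{\sC,L}\mid(1-t^{a_0})^{c_0}\cdot\prod_{p_i\in L}\hat\Delta_{K_i}$;
\item[(iii)] $\Delta^\phi_{\sC,L}\mid\hat\Delta_{K_1}\cdots\hat\Delta_{K_s}\cdot\prod_{j=1}^{\ell}(1-t^{a_j})^{c_j}$.
\end{itemize}
\end{thm}

These statements contain~\cite[Theorems~1.1 and~1.2]{AG}. There, the local relation for the Alexander polynomial has an extra factor $(1-t)^{b_1(\sC^+)}$ unless $\sC$ is irreducible. The local relation for Oka polynomials, as spelled out in~\cite[Theorem~3.2]{AG}, is
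\begin{equation}\label{e:AG}
\Delta^\phi_{\sC,L}\ \Big|\ \hat\Delta_{K_1}\cdots\hat\Delta_{K_s}\cdot\prod_{j=0}^{\ell}(1-t^{a_j})^{c_j+1},
\end{equation}
with exponents $c_j$ when all components are rational. Both versions follow from Theorem~\ref{t:oka}(ii) alone. Part (iii) shows that they remain true without the factor $j=0$.

\subsection{History and perspectives}

The argument of~\cite{AG} has two halves. One adapts Sugawara's handle decomposition of a curve complement~\cite{Sug}. The other presents the boundary of a neighbourhood of $\sC^+$ by surgery, and follows Oka polynomials through connected sums, knotifications, and Borromean knots.

We replace the first half with the remark that a generic line of a pencil carries the whole fundamental group, and can be chosen close to $L$. We replace the second with a count of $1$-cells. This proves the relations at infinity and~\eqref{e:AG}, using only Gromov's pencil and elementary topology.

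Removing the factor $j=0$, as Theorem~\ref{t:alex}(ii) requires, is a separate matter. For the Alexander polynomial the weight of $L$ is $-\deg\sC$, whereas the last step of the proof of~\cite[Theorem~3.2]{AG} takes all weights to be $1$. Remark~\ref{r:boundary} shows that a further argument is needed at this point. We supply one in Section~\ref{sss:curve}. There, and only there, we use a result from gauge theory, the adjunction inequality for symplectic $4$-manifolds.

Several of the ideas are borrowed. Proposition~\ref{p:line} is the classical Zariski--van Kampen argument. The corresponding presentations were used by Greuel and Kulikov~\cite{GK} to restrict Alexander polynomials of Hurwitz curves with a generic line at infinity. Comparing the complement with a punctured neighbourhood of the curve is Libgober's strategy~\cite{Lib}, and localising along a single component appears, for complex hypersurfaces, in the work of Maxim~\cite{Max}. The passage from Alexander modules to affine actions goes back to Burde and de Rham~\cite{Bur,dR}. Lemma~\ref{l:nori} imitates Nori's use of the Hodge index theorem in~\cite{Nor}, and is a close relative of the connectedness of boundaries of semi-fillings in~\cite[Corollary~4.8]{LMY}. That lemma would also follow from the solution of the smooth symplectic isotopy problem, announced by Gu and by Li, Li, and Sun (see~\cite[Section~1.1]{LLS}), which we do not use.

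\subsection*{Organisation of the paper}
Section~\ref{S2} fixes the definitions and collects standard facts. Section~\ref{S3} contains the proofs of the two theorems.

\subsection*{Notation and conventions}
We write $X=\CP\setminus\sC^+$ and $\Lambda=\Z[t,t\inv]$. Homology is integral unless coefficients are shown. Divisibility is meant in $\Q[t,t\inv]$, where every element divides $0$.

\section{Preliminaries on curves and their polynomials}\label{S2}

\subsection{Symplectic curves}\label{ss:curves}

The singularities of $\sC^+$ have the topological type of complex curve singularities~\cite{McD,MW}. Fix small disjoint closed balls $B_i$ about the points $p_i$, in which $\sC^+$ is the cone over $K_i$. Then $S_j=\sC_j\setminus\bigcup_i\Int B_i$ is a compact connected surface with non-empty boundary, and $\chi(S_j)=1-c_j$. Thicken these surfaces to disjoint tubes $S_j\times D^2$, which meet the balls along $\del S_j\times D^2$. For $\sD=L$ or $\sD=\sC$, put
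\[
N_\sD=\bigcup_{p_i\in\sD}B_i\ \cup\bigcup_{\sC_j\subset\sD}S_j\times D^2,\qquad
U_\sD=N_\sD\setminus\sC^+,\qquad
E_\sD=\bigsqcup_{p_i\in\sD}(B_i\setminus\sC^+).
\]
Thus $N_\sD$ is a regular neighbourhood of $\sD$. Every $p_i$ lies on $\sC$, since $L$ is smooth.

Let $\nu(L)$ be a tubular neighbourhood of $L$, so thin that $\sC$ is transverse to its boundary and to the boundaries of all thinner concentric tubes.\footnote{Along a branch of $\sC$ at a point of $L$, the squared distance from $L$ has a positive homogeneous leading term in the local parameter. Hence it has no critical points in a small punctured disc.} The \emph{link at infinity} is $K_\infty=\sC\cap\del\nu(L)\subset\del\nu(L)\cong S^3$. By transversality, $\nu(L)\setminus\sC^+$ deformation retracts onto $S^3\setminus K_\infty$.

The next two results are needed only in Section~\ref{sss:curve}. The first is well known; compare~\cite[Theorem~5.4]{MR}.

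\begin{lem}\label{l:smooth}
For any positive integers $n_1,\dots,n_\ell$, the class $\sum_jn_j[\sC_j]\in H_2(\Int N_\sC)$ is represented by a connected embedded symplectic surface in $\Int N_\sC$.
\end{lem}

\begin{proof}
Call a positive transverse double point a \emph{node}. We use two standard local operations. The normalisation of a $J$-holomorphic curve can be $C^0$-approximated by symplectic immersions whose only multiple points are nodes (\cite{McD}, \cite[Section~3]{LU}). A node can be replaced by a symplectic annulus inside an arbitrarily small ball (make it orthogonal~\cite[Lemma~2.3]{Gom95} and use the model $zw=\varepsilon$).

Perturb $\sC$ and smooth the self-intersections of each component. The $j$-th component is now embedded, with normal Euler number $d_j^2>0$. Add $n_j-1$ push-offs of it, one at a time, along $C^1$-small normal sections whose zeros are positive, transverse, and away from the other surfaces. The union is still symplectic and has only nodes. Smooth them all. The result is connected, because any two surfaces of positive degree in $\CP$ meet.
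\end{proof}

The second combines Taubes's non-vanishing theorem~\cite{Tau} with the Seiberg--Witten adjunction inequality~\cite{KM,MST}.

\begin{thm}\label{t:adj}
Let $Z$ be a closed connected symplectic $4$-manifold with $b_2^+(Z)>1$. If $\Sigma\subset Z$ is a smoothly embedded closed connected oriented surface of genus $g\ge1$, then $\Sigma\cdot\Sigma\le2g-2$.
\end{thm}

\subsection{Alexander and Oka polynomials}\label{ss:poly}

If $M$ is a finitely generated $\Lambda$-module and $M\otimes\Q\cong\bigoplus_r\Q[t,t\inv]/(\lambda_r)$, its \emph{order} is $\ord M=\prod_r\lambda_r$. It vanishes exactly when $M$ is not torsion, and it is multiplicative in short exact sequences.

Fix $\phi$ as in Theorem~\ref{t:oka}, and let $\widetilde X\to X$ be the associated infinite cyclic cover. For $Y\subset X$, let $\widetilde Y\subset\widetilde X$ be its preimage, which may be disconnected. Define the $\Lambda$-modules
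\[
A(Y)=H_1(\widetilde Y),\qquad Q(Y)=\coker\big(A(Y)\to A(X)\big).
\]
The \emph{Oka polynomials} of the curve and of its links are
\[
\Delta^\phi_{\sC,L}=\ord A(X),\qquad
\hat\Delta_{K_i}=\ord A(B_i\setminus\sC^+),\qquad
\Delta^\phi_{K_\infty}=\ord A(\nu(L)\setminus\sC^+).
\]
These modules are finitely generated, as the spaces have the homotopy type of finite complexes. The \emph{Alexander polynomials} are the case $a_1=\dots=a_\ell=1$, in which we drop $\phi$ from the notation. Whenever $A(Y)$ is finitely generated, multiplicativity gives
\begin{equation}\label{e:div}
\Delta^\phi_{\sC,L}\mid\ord A(Y)\cdot\ord Q(Y).
\end{equation}

The module $A(X)$ is the abelianisation of $\ker\phi$, with $t$ acting as conjugation by any $h$ such that $\phi(h)=1$. In particular, $Q(Y)=0$ if $\pi_1(Y)\to\pi_1(X)$ is onto for some basepoint in $Y$. Finally, by Milnor's exact sequence~\cite{Mil}, the covering map induces an isomorphism
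\begin{equation}\label{e:milnor}
A(X)/(t-1)A(X)\cong\ker\big(\phi\co H_1(X)\to\Z\big).
\end{equation}

\section{Divisibility for symplectic curves}\label{S3}

\subsection{Pencils}

Pick $p\in L\setminus\sC$. By Gromov~\cite{Gro}, the $J$-holomorphic lines through $p$, with $p$ removed, are the fibres of a smooth $\R^2$-bundle $\pi\co\CP\setminus\{p\}\to\C\cup\{\infty\}$. We let $L$ correspond to $\infty$. The composition of $\pi$ with the normalisation of $\sC$ is a branched cover; see~\cite[Section~4]{KK}.\footnote{Its differential is a complex linear map to the normal line of a fibre, followed by an orientation-preserving isomorphism whose dilatation is bounded on the compact set $\sC$. So the map is quasiregular. It is non-constant on each component because $p\notin\sC$. By Stoilow factorisation~\cite[Section~5.5]{AIM}, it is locally a homeomorphism followed by a non-constant holomorphic map.} Hence there is a finite set $\sY\subset\C$ such that, over $\C\setminus\sY$, the curve $\sC$ is a finite covering space and $\pi\co X\to\C$ is a fibre bundle. Its fibre is a plane with finitely many punctures.

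\subsection{Divisibility at infinity}

\begin{prop}\label{p:line}
For every neighbourhood $V$ of $L$ we have $Q(V\setminus\sC^+)=0$.
\end{prop}

\begin{proof}
Choose $y\in\C\setminus\sY$ outside the compact set $\pi(\CP\setminus\Int V)\subset\C$. The fibre $F=X\cap\pi\inv(y)$ lies in $V\setminus\sC^+$, so it is enough to show that $\pi_1(F)\to\pi_1(X)$ is onto.

Trivialise $\pi$ over $\C$. Since $\sC\setminus L$ is proper over $\C$, going far enough out in each fibre gives a continuous section $\sigma\co\C\to X$. Let $X^\circ=X\setminus\pi\inv(\sY)$. By the exact sequence of the bundle $X^\circ\to\C\setminus\sY$, the group $\pi_1(X^\circ,\sigma(y))$ is generated by loops in $F$ and loops in $\sigma(\C\setminus\sY)$. This group surjects onto $\pi_1(X)$, because $X\setminus X^\circ$ is a submanifold of codimension $2$. The loops of the second kind contract in $\sigma(\C)\subset X$, so those of the first kind generate $\pi_1(X)$.
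\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:alex}(i) and~\ref{t:oka}(i)]
Take $V=\nu(L)$ and apply~\eqref{e:div} to $V\setminus\sC^+$.
\end{proof}

\subsection{Local divisibility}

All the local relations come from the following count.

\begin{lem}\label{l:cells}
Let $\sD$ be $L$ or $\sC$, and suppose that $Q(U_\sD)=0$. Then $Q(E_\sD)$ is a subquotient of
\[
M_\sD=\bigoplus_{\sC_j\subset\sD}\big(\Lambda/(t^{a_j}-1)\big)^{\oplus c_j}.
\]
Consequently, $\Delta^\phi_{\sC,L}$ divides $\prod_{p_i\in\sD}\hat\Delta_{K_i}\cdot\prod_{\sC_j\subset\sD}(1-t^{a_j})^{c_j}$.
\end{lem}

\begin{proof}
By assumption, $Q(E_\sD)$ is a quotient of $\coker(A(E_\sD)\to A(U_\sD))$, and this cokernel embeds in $H_1(\widetilde U_\sD,\widetilde E_\sD)$. By excision, the latter module is the direct sum, over $\sC_j\subset\sD$, of the first homology groups of the covers of the pairs $(S_j,\del S_j)\times S^1$. Here $S^1=\del D^2$ is a meridian of $\sC_j$.

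The surface $S_j$ is obtained from $\del S_j$ by attaching $c_j$ arcs and one $2$-cell. So $(S_j,\del S_j)\times S^1$ has no relative $0$-cells, and has one relative $1$-cell $e\times\{\mathrm{pt}\}$ for each arc $e$. In the cover, the $2$-cell $e\times S^1$ has boundary $\pm(t^{a_j}-1)$ times this $1$-cell. Therefore $H_1(\widetilde U_\sD,\widetilde E_\sD)$ is a quotient of $M_\sD$. The last assertion follows from~\eqref{e:div} with $Y=E_\sD$.
\end{proof}

\subsubsection{Along the line}

\begin{proof}[Proof of Theorem~\ref{t:oka}(ii)]
Proposition~\ref{p:line} with $V=N_L$ gives $Q(U_L)=0$. Now apply Lemma~\ref{l:cells} with $\sD=L$.
\end{proof}

This proves~\eqref{e:AG} together with its refinement for rational curves.

\subsubsection{Along the curve}\label{sss:curve}

To apply Lemma~\ref{l:cells} with $\sD=\sC$ we need $Q(U_\sC)=0$. We deduce this from a statement about smooth surfaces.

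\begin{lem}\label{l:nori}
Let $\Sigma\subset\CP$ be a closed connected embedded symplectic surface of degree $n\ge3$. If a finite connected cover of $\CP\setminus\Sigma$ has a section over a punctured tubular neighbourhood of $\Sigma$, then it has only one sheet.
\end{lem}

\begin{proof}
Complete the cover to a branched cover $f\co Z\to\CP$. A cover of a closed symplectic manifold branched along a symplectic submanifold is symplectic~\cite[Lemma~1]{Gom98}, so $Z$ is symplectic, with the orientation induced by $f$. A component of $f\inv(\Sigma)$ that covers $\Sigma$ with degree $e$ and has ramification index $m$ has self-intersection $en^2/m>0$. The section provides a component $\Sigma_0$ with $e=m=1$.

If $\deg f>1$, there is a second component. It is disjoint from $\Sigma_0$, so $b_2^+(Z)\ge2$. By the adjunction formula, $\Sigma_0\cong\Sigma$ has genus $g\ge1$ with $2g-2=n^2-3n$. Since $\Sigma_0\cdot\Sigma_0=n^2$, this contradicts Theorem~\ref{t:adj}.
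\end{proof}

\begin{prop}\label{p:curve}
We have $Q(U_\sC)=0$.
\end{prop}

\begin{proof}
Write $N=N_\sC$, $U=U_\sC$, and $k=|a_0|$, and suppose that $Q(U)\neq0$. We will construct a cover forbidden by Lemma~\ref{l:nori}.

Since $E_L\subset U$, the module $Q(U)$ is a quotient of $Q(E_L)$. By Proposition~\ref{p:line} and Lemma~\ref{l:cells}, it is therefore annihilated by $t^k-1$. Being finitely generated, it has a quotient $\F=\Lambda/\mathfrak m$ with $\mathfrak m$ a maximal ideal. The class $\zeta\in\F$ of $t$ satisfies $\zeta^k=1$. Thus the field $\F$ is finitely generated as an abelian group, and so it is finite.

Choose a basepoint in $\del N\setminus L$. The set $U$ is connected and contains meridians of all components of $\sC^+$, so there is $h\in\pi_1(U)$ with $\phi(h)=1$. Let $\ker\phi$ act on $\F$ by translations, through the surjection $\ker\phi\to A(X)\to\F$, and let $h$ act as multiplication by $\zeta$. This defines a transitive action of $\pi_1(X)=\ker\phi\rtimes\langle h\rangle$ on $\F$. For $\gamma\in\pi_1(U)$, the loop $\gamma h^{-\phi(\gamma)}$ lifts to a loop in $\widetilde U$, so it acts trivially. Hence
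\begin{equation}\label{e:linear}
\text{every $\gamma\in\pi_1(U)$ acts as multiplication by $\zeta^{\phi(\gamma)}$.}
\end{equation}
In particular, a meridian of $L$ acts trivially. So the action descends to a transitive action of $\pi_1(\CP\setminus\sC)=\pi_1(\CP\setminus\Int N)$.

Choose integers $n_j\ge3$ with $n_j\equiv a_j\pmod k$ for $j=1,\dots,\ell$, and let $\Sigma\subset\Int N$ be the surface given by Lemma~\ref{l:smooth}. Its degree is $\sum_jn_jd_j\equiv-a_0\equiv0\pmod k$, so linking numbers with $\Sigma$ are well defined modulo $k$. Let $\gamma\in\pi_1(N\setminus\Sigma)$ act on $\F$ as multiplication by $\zeta^{\lk(\gamma,\Sigma)}$.

The two actions agree on the fundamental group of the connected manifold $\del N$. Indeed, take a loop $\gamma$ in $\del N$, pushed off $L$, and a singular disc $D\subset\CP$ that it bounds. Since $\Sigma$ is homologous to $\sum_jn_j\sC_j$ in the complement of $\gamma$,
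\[
\lk(\gamma,\Sigma)\equiv D\cdot\Sigma=\sum_{j=1}^\ell n_j\,(D\cdot\sC_j)\equiv\sum_{j=0}^\ell a_j\,(D\cdot\sC_j)=\phi(\gamma)\pmod k,
\]
and~\eqref{e:linear} applies. By van Kampen's theorem, the two actions combine to a transitive action of $\pi_1(\CP\setminus\Sigma)$ on $\F$, in which $\pi_1(N\setminus\Sigma)$ fixes $0$. The associated cover of $\CP\setminus\Sigma$ is connected, has $|\F|\ge2$ sheets, and has a section over $N\setminus\Sigma$. This contradicts Lemma~\ref{l:nori}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:oka}(iii) and~\ref{t:alex}(ii)]
By Proposition~\ref{p:curve}, Lemma~\ref{l:cells} applies with $\sD=\sC$. This gives Theorem~\ref{t:oka}(iii).

Now let $a_1=\dots=a_\ell=1$. The same lemma shows that $t-1$ annihilates $Q(E_\sC)$. By~\eqref{e:milnor}, $Q(E_\sC)$ is then a quotient of $\ker(\phi\co H_1(X)\to\Z)$. The meridians $\mu_1,\dots,\mu_\ell$ of the components of $\sC$ generate $H_1(X)$, so their differences $\mu_j-\mu_{j'}$ generate this kernel. The components $\sC_j$ and $\sC_{j'}$ meet at some $p_i$. Thus $\mu_j-\mu_{j'}$ is represented by a loop in $B_i\setminus\sC^+$, and this loop lifts to a loop in $\widetilde E_\sC$. Hence $Q(E_\sC)=0$, and~\eqref{e:div} gives Theorem~\ref{t:alex}(ii).
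\end{proof}

\begin{rk}\label{r:boundary}
Theorem~\ref{t:alex}(ii), even with extra factors $1-t$, cannot be obtained by bounding the Alexander polynomial of the boundary $Y$ of a neighbourhood of $\sC^+$. Let $\sC$ be smooth of degree $d\ge3$ and transverse to $L$. Every $K_i$ is a Hopf link, with $\hat\Delta_{K_i}=1-t$, and $Y$ is the union of $S_0\times S^1$ and $S_1\times S^1$ along $d$ tori. Take the rank-one local system $\C_\xi$ given by $t\mapsto\xi$, where $\xi^d=1\neq\xi$. The tori and $S_1\times S^1$ are acyclic, while the meridian of $L$ has trivial monodromy. So $H_1(Y;\C_\xi)\cong H_1(S_0;\C_\xi)\cong\C^{d-2}$, and the polynomial of $Y$ vanishes at $\xi$.
\end{rk}

\end{document}
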